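\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}

\title{Flows over time with scheduling costs and many terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the standard model of the morning commute, users of a network with capacities and delays choose a route and a departure time. They pay for their journey time and for arriving early or late.
Frascaria and Olver showed how to compute a socially optimal flow over time, and tolls that induce it, when there is one source, one sink and one scheduling cost function.
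We allow any number of sources and sinks, each with its own supply or demand and its own scheduling cost.
For piecewise linear costs we compute an exact optimal flow, and tolls, in time polynomial in the size of the input and of the smallest optimal flow.
This covers many origins with a common destination, and one origin with many classes of users who differ in destination and preferred arrival time.
We also show that the two natural further extensions fail. With two values of time, or with two prescribed origin-destination pairs, no such algorithm exists unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

In a \emph{flow over time}, every arc of a network has a delay, and a capacity that limits the rate at which flow can enter it.
Ford and Fulkerson~\cite{FF} reduced the maximum flow over time problem to one static minimum cost flow computation.
An \emph{earliest arrival flow} is maximum for all deadlines at once~\cite{Gale}, and can be built from successive shortest paths~\cite{Minieka,Wilkinson}.
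Its rates may change exponentially often~\cite{Zadeh}, and computing its average arrival time is NP-hard~\cite{DS}.
For problems of this kind one therefore seeks an \emph{output-polynomial} algorithm, whose running time is polynomial in the combined size of the input and the solution.

Passing from two terminals to many is a real step for flows over time, because a supersource cannot control the total amount that each source sends.
Hoppe and Tardos~\cite{HT} showed how to meet given supplies and demands by a deadline in polynomial time; see also~\cite{SS} and the survey~\cite{Skutella}.
Baumann and Skutella~\cite{BS} gave an output-polynomial algorithm for earliest arrival flows with many sources and one sink.
With several sinks, such flows need not exist~\cite{Schloter}.

Transportation economists study a richer objective~\cite{Vickrey,ADL}.
Users pick their own departure times. They pay $\alpha>0$ per unit of journey time, plus a \emph{scheduling cost} $\rho(\theta)$ for arriving at time $\theta$. Usually $\rho$ is piecewise linear, with one slope for earliness and another for lateness.
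Frascaria and Olver~\cite{FO} showed that, for one source, one sink and one function $\rho$, successive shortest paths give a flow of minimum total cost. They also derived time-varying tolls that make this flow an equilibrium.
But commuters live in different places and start work at different times, which leads to two questions.

\begin{problem}
Suppose there are many sources and sinks, each with its own supply or demand and its own scheduling cost. Can an optimal flow be computed exactly in output-polynomial time?
\end{problem}

\begin{problem}
Can tolls that induce this flow be computed within the same time?
\end{problem}

In discrete time, both the flow and the tolls can be read from a time-expanded network~\cite{YM}, whose size grows with the number of time steps.
In continuous time, exact solutions with several groups of users are known for special topologies, such as a single bottleneck~\cite{AWIH} or a corridor~\cite{FASW,SAS}.
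Graf, Harks and Schwarz~\cite{GHS} study the existence of optimal tolls in general networks with fixed inflow rates. They prove existence for one source and one sink, and give a counterexample with several origin-destination pairs.
We know of no output-polynomial algorithm for either problem in general networks.

\paragraph{Our results.}
We answer both questions positively. The model is defined in Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
Consider a feasible instance with any number of sources and sinks, rational data, and piecewise linear scheduling costs.
There is an optimal flow that is piecewise constant and has no waiting.
Such a flow, and piecewise linear tolls that induce it, can be computed exactly in time polynomial in the input size and $N$.
Here $N$ is the least total number of breakpoints in the departure and arrival rates of any optimal flow.
\end{theorem}

The costs may be nonconvex or discontinuous, and may include release times and deadlines.
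One special case is minimizing the average arrival time with many sources and many sinks, whether or not an earliest arrival flow exists.
By~\cite{Zadeh,DS}, the dependence on $N$ cannot be avoided.

Theorem~\ref{thm:main} retains two assumptions. All users have the same $\alpha$, and any source may serve any sink. The second is no restriction when there is only one source or only one sink. One would like to drop both assumptions, but neither can be dropped.

\begin{theorem}\label{thm:hard}
Suppose $\mathrm{P}\neq\mathrm{NP}$. For two classes of users with their own values of time and piecewise linear arrival costs, no algorithm finds an optimal flow in time polynomial in the size of the input and of the smallest optimal flow. This holds even with one origin, one destination and no departure costs.
The same is true in the model of Theorem~\ref{thm:main} if two classes must each travel between their own source and sink.
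\end{theorem}

Our algorithm is only weakly polynomial, and whether it can be made strongly polynomial in the input and output remains open.
For scheduling costs that are not piecewise linear, we obtain strong duality, tolls and an additive approximation scheme, but no exact algorithm.

The proof of Theorem~\ref{thm:main} has two parts.
First we split the dual problem by cost level into static problems, much as is done in total variation minimization~\cite{Hochbaum,CD}.
What remains is to minimize a submodular function of one price per terminal.
Given the right prices, we build the flow by adapting the chain flows of Hoppe and Tardos~\cite{HT} and the convex combinations of Schl\"oter and Skutella~\cite{SS}.

The second part, finding the prices, is the main difficulty.
The parameter $N$ bounds the work of evaluating the dual function at the optimal prices, but gives no evident bound at the other prices that a search must try.
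We use scaling and proximity, in the style of L-convex function minimization~\cite{Murota}.
At each scale we perturb the scheduling costs so that nearly equal slopes become equal.
We then show that all evaluations needed at that scale are cheap, even though the algorithm never knows where the breakpoints of the optimum lie.

\paragraph{Outline of the paper.}
Section~\ref{sec:model} sets up the model.
Section~\ref{sec:construction} builds flows from given prices, and Section~\ref{sec:optimality} shows that the right prices give an optimal flow.
Section~\ref{sec:prices} computes these prices, and Section~\ref{sec:tolls} derives the tolls.
Section~\ref{sec:general} treats general scheduling costs, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Model and preliminaries}\label{sec:model}

We write $(z)^+=\max\{z,0\}$, $\ind_X$ for the indicator vector of $X$, and $\|\cdot\|$ for the maximum norm.
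Vectors are compared coordinatewise, and $\wedge,\vee$ denote coordinatewise minimum and maximum.
For a vector $z$, let $z(X)=\sum_{i\in X}z_i$.

The network is a directed graph $G=(V,E)$ with capacities $\nu_e>0$ and delays $\tau_e\ge0$. Parallel arcs are allowed.
A set $K\subseteq V$ of $k$ \emph{terminals} consists of sources, which have no incoming arcs, and sinks, which have no outgoing arcs.
Several groups of users can share an origin or a destination. Each group then gets its own terminal, joined to that node by a \emph{connector} of zero delay and ample capacity.

\paragraph{Static flows.}
A \emph{static flow} is a vector $0\le x\le\nu$ whose net inflow $\nabla x_v$ is zero at every $v\notin K$.
For $T\in\R^K$, LP duality gives
\begin{equation}\label{eq:M}
M(T):=\max_x\Bigl\{\sum_{i\in K}T_i\nabla x_i-\tau\cdot x\Bigr\}
=\min_{y\in\R^V,\ y|_K=T}\ \sum_{vw\in E}\nu_{vw}(y_w-y_v-\tau_{vw})^+ .
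\end{equation}
We call the optimizers $x$ and $y$ \emph{optimal for $T$}.
Give backward residual arcs the negated delay. By complementary slackness, a feasible pair $x,y$ is optimal if and only if
\begin{equation}\label{eq:cs}
y_w\le y_v+\tau_{vw}\quad\text{for every residual arc $vw$ of $x$.}
\end{equation}
The function $M$ is convex and piecewise linear. If no sink has a larger coordinate in $T$ than any source, then $x=0$ is optimal and $M(T)=0$.

The objective on the right of~\eqref{eq:M} is submodular in $y$, so $M$ is submodular:
$M(T\wedge T')+M(T\vee T')\le M(T)+M(T')$.
Truncating $y$ to an interval $[-H,H]$ does not increase that objective.
Hence, for $T\in[-H,H]^K$, there is a least optimal $y$ in $[-H,H]^V$, which we call $y(T)$.
If $T\le T'$, submodularity shows that $y(T)\wedge y(T')$ is optimal for $T$, so $y(T)\le y(T')$.
All of these objects can be computed in polynomial time.

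\begin{lemma}\label{lem:static}
Let $x,x'$ be optimal for $T,T'$, and let $X\subseteq K$.
If $T'_i-T_i>T'_j-T_j$ for all $i\in X$ and $j\in K\setminus X$, then $\nabla x(X)\le\nabla x'(X)$.
\end{lemma}
\begin{proof}
Take $y,y'$ optimal for $T,T'$, and choose $a$ so that $S=\{v:y'_v-y_v>a\}$ satisfies $S\cap K=X$.
An arc $e=vw$ entering $S$ has $y'_w-y'_v>y_w-y_v$.
If $x_e>x'_e$, then~\eqref{eq:cs} would give $y'_w-y'_v\le\tau_e\le y_w-y_v$. So $x_e\le x'_e$.
Likewise $x_e\ge x'_e$ on arcs leaving $S$. Now sum over these arcs.
\end{proof}

\paragraph{Flows over time.}
Fix a horizon $[-H,H)$.
Let $f_e:\R\to[0,\nu_e]$, for $e\in E$, be measurable functions of compact support, giving the rate at which flow enters each arc. The net inflow at $v$ is
\[
\nabla f_v(\theta)=\sum_{e\text{ entering }v}f_e(\theta-\tau_e)-\sum_{e\text{ leaving }v}f_e(\theta).
\]
We call $f$ a \emph{flow over time} if
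\begin{itemize}
\item for $v\notin K$, the waiting amount $\int_{-\infty}^\theta\nabla f_v$ is nonnegative for all $\theta$ and zero for large $\theta$;
\item for $i\in K$, the rate $\nabla f_i$ vanishes outside the horizon.
\end{itemize}
The flow has \emph{no waiting} if all waiting amounts are zero.
Its \emph{value} is the vector $\val(f)=(\int\nabla f_i)_{i\in K}$, whose coordinates sum to zero.
As usual, we view $f$ as made up of infinitesimal users, each travelling from a source to a sink and possibly waiting on the way. Any further flow circulates on cycles of zero delay and is immaterial.

For $T\in\R^K$, put $U_f(T)=\sum_{i\in K}\int_{-\infty}^{T_i}\nabla f_i$.
If $y$ is optimal for $T$, then
\begin{equation}\label{eq:cut}
U_f(T)\le\sum_{v\in V}\int_{-\infty}^{y_v}\nabla f_v=\sum_{vw\in E}\int_{y_v}^{y_w-\tau_{vw}}f_{vw}\le M(T).
\end{equation}
This is the familiar bound given by a cut over time (see~\cite{Skutella}). We say that $f$ is \emph{tight at $T$} if $U_f(T)=M(T)$.

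\paragraph{Minimizing scheduling cost.}
We are given demands $d\in\R^K$ that sum to zero, nonpositive at sources and nonnegative at sinks.
Each terminal has a scheduling cost $\rho_i:[-H,H)\to\R\cup\{\infty\}$, charged on departure at a source and on arrival at a sink. Set
\[
c_i(\theta)=\alpha\theta-\rho_i(\theta)\ \text{ for sources},\qquad c_i(\theta)=\alpha\theta+\rho_i(\theta)\ \text{ for sinks}.
\]
A user who leaves $s$ at time $\theta_s$ and reaches $t$ at time $\theta_t$ pays $c_t(\theta_t)-c_s(\theta_s)$. Thus
\[
\cost(f)=\sum_{i\in K}\int c_i(\theta)\,\nabla f_i(\theta)\,d\theta .
\]
An \emph{optimal flow} minimizes this subject to $\val(f)=d$.
We assume that the instance is feasible, meaning that some flow of value $d$ has finite cost.

We also assume that each $c_i$ is nondecreasing. This is the growth bound of~\cite{FO}, and, as explained there, it loses nothing when users may wait at their terminals.
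Changing $c_i$ on a null set, we take it to be right-continuous.
Its finite values lie in $[-B,B]$ for some $B\ge1$.
Except in Section~\ref{sec:general}, each $c_i$ is piecewise linear, with jumps allowed, and is given by a list of its pieces.

In~\cite{FO} the time axis is unbounded. That case reduces to ours when each $\rho_i$ is nonnegative and finite on $(-\infty,0]$, and the sinks' costs tend to infinity with $|\theta|$.
To see this, let $Q$ be the total supply and put $\Theta=\tau(E)+2(|E|+1)Q/\nu_{\min}$.
We may assume that users follow simple paths, so each arc is more than half full for total time at most $2Q/\nu_{\min}$.
Every path then has spare capacity $\nu_{\min}/2$ for a set of departure times in $[-\Theta,-\tau(E)]$ of measure $2Q/\nu_{\min}$.
So all users paying more than $\Gamma=\alpha\tau(E)+2\max_i\sup_{[-\Theta,0]}\rho_i$ can be rerouted, one source-sink pair at a time, to pay at most $\Gamma$.
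A user paying at most $\Gamma$ travels within a horizon of polynomial encoding length.

\section{A combinatorial construction}\label{sec:construction}

We associate a \emph{price} $C_i$ with each terminal. The difference $C_t-C_s$ will be the total cost, including tolls, of a trip from $s$ to $t$. It plays the role of the cost horizon in~\cite{FO}.
In this section $C\in\R^K$ is given.

Define the inverse of $c_i$ by
\[
h_i(\lambda)=\sup\{\theta\in[-H,H):c_i(\theta)\le\lambda\},\qquad\text{where }\sup\emptyset=-H.
\]
It is nondecreasing, right-continuous and piecewise linear, and it is constant on $(-\infty,-B)$ and on $[B,\infty)$.
For any $g:\R\to\R^K$, write
\[
g^C(\lambda)=\bigl(g_i(\lambda+C_i)\bigr)_{i\in K}.
\]
We follow the monotone curve $h^C(\lambda)$ as the \emph{level} $\lambda$ increases.
For $\lambda<-B-\|C\|$ every sink has coordinate $-H$, and for $\lambda\ge B+\|C\|$ every source has coordinate $H$. In both cases $M(h^C(\lambda))=0$.

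Let $Z(C)$ be the finite set of levels at which $h^C$ or $M\circ h^C$ fails to be locally affine.
On an interval where $h^C$ is affine, $M\circ h^C$ is convex, and each optimal vertex $x$ supplies a supporting line.
Repeatedly evaluating at the intersection of two known supporting lines finds all breakpoints, with a constant number of evaluations per piece~\cite{ES}.
So $Z(C)$ can be computed in time polynomial in $|Z(C)|$ and the encoding lengths of the input and $C$.

Several flows may be compatible with $C$, and we use a vector $\omega\in\R^K$ to break ties.
List pairs $(T,x)$, with $x$ optimal for $T$, by moving along the curve as follows.
\begin{itemize}
\item Begin with the initial point of the curve, paired with $x=0$.
\item At each $\lambda\in Z(C)$, move from the left limit $h^C(\lambda-)$ to $h^C(\lambda)$ one coordinate at a time, in order of decreasing $\omega_i$. List each point with any optimal vertex $x$.
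\item Let $I=(\lambda,\lambda')$ lie between consecutive elements of $Z(C)$, and let $\sigma\in\R^K$ be the slope of $h^C$ on $I$.
Among the flows optimal at the midpoint of $I$, choose a vertex $x^I$ maximizing $\sum_i\omega_i\sigma_i\nabla x_i$.
List $(h^C(\lambda),x^I)$ and then $(h^C(\lambda'-),x^I)$.
\item End with the final point of the curve, paired with $x=0$.
\end{itemize}
Since $M\circ h^C$ is affine on $I$, a flow that is optimal at one level of $I$ is optimal along the whole closed segment. So every listed $x$ is indeed optimal for its $T$.

\paragraph{Feasibility.}
The next lemma turns such a list into a flow over time. Its proof uses chain flows in the manner of~\cite{HT}.

\begin{lemma}\label{lem:glue}
Let $T^0\le\dots\le T^m$ lie in $[-H,H]^K$, let $x^j$ be optimal for $T^j$, and let $x^0=x^m=0$.
In polynomial time one can compute a piecewise constant flow over time $f$, without waiting and supported in the horizon, such that:
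\begin{enumerate}
\item[(i)] $f$ is tight at every $T^j$;
\item[(ii)] if $x^{j-1}=x^j$, then $\nabla f_i=\nabla x^j_i$ on $[T^{j-1}_i,T^j_i)$;
\item[(iii)] $\nabla f_i$ vanishes outside $[T^0_i,T^m_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y^j=y(T^j)$, so that $y^0\le\dots\le y^m$.
For each step $j$, decompose $x^j-x^{j-1}$ into at most $|E|$ cycles and paths between terminals, using each arc only in the direction of its change.
Let $P$ be one of them, and let $a_P$ be its amount.
Each arc $vw$ of $P$ is residual for $x^{j-1}$, and its reverse is residual for $x^j$. By~\eqref{eq:cs},
\[
y^{j-1}_w-y^{j-1}_v\le\tau_{vw}\le y^j_w-y^j_v .
\]
In particular $\tau(P)=0$ if $P$ is a cycle.
Set $\theta^P_u=y^{j-1}_u$ at the first node $u$ of $P$, and $\theta^P_w=\theta^P_v+\tau_{vw}$ along $P$.
By induction along $P$, we have $y^{j-1}_v\le\theta^P_v\le y^j_v$ at each of its nodes.

For each $e=vw\in E$ used by $P$, add $a_P$ to $f_e$ on $[\theta^P_v,\infty)$ if $P$ uses $e$ forwards, and subtract it if $P$ uses $e$ backwards.
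This changes the net inflow only at the two ends of a path, so there is no waiting.

Consider $f_{vw}(\theta)$ for $\theta\in[y^{j-1}_v,y^j_v)$.
All contributions from earlier steps have begun, and none from later steps has. Those from step $j$ all have the same sign.
So $f_{vw}(\theta)$ lies between $x^{j-1}_{vw}$ and $x^j_{vw}$, and hence in $[0,\nu_{vw}]$.
Outside $[y^0_v,y^m_v)$ it is zero.
The same reasoning at the terminals gives (ii) and (iii).

Finally, a path $P$ from $i$ to $i'$ in a step up to $j$ contributes
\[
a_P\bigl[(T^j_{i'}-\theta^P_{i'})-(T^j_i-\theta^P_i)\bigr]=a_P\bigl[T^j_{i'}-T^j_i-\tau(P)\bigr]
\]
to $U_f(T^j)$. Cycles, and paths from later steps, contribute nothing.
The total is $\sum_iT^j_i\nabla x^j_i-\tau\cdot x^j=M(T^j)$.
\end{proof}

Let $f^\omega$ be the flow that Lemma~\ref{lem:glue} produces from our list. By (iii), it has finite cost.
On the segment belonging to an interval $I$, the function $U_{f^\omega}$ is affine by (ii), and it agrees with $M$ at both ends by (i). Therefore
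\begin{equation}\label{eq:tight}
f^\omega\text{ is tight at }h^C(\lambda)\text{ for every }\lambda\in\R .
\end{equation}

\section{Optimality}\label{sec:optimality}

\subsection{A dual certificate}

Define
\[
F(C)=\int_\R M(h^C(\lambda))\,d\lambda,\qquad\Phi(C)=F(C)-d\cdot C .
\]

\begin{lemma}\label{lem:weak}
For every $C$ and every flow over time $f$ of finite cost,
$\cost(f)\ge C\cdot\val(f)-F(C)$.
Equality holds if and only if $f$ is tight at $h^C(\lambda)$ for all $\lambda$.
\end{lemma}
\begin{proof}
We have $U_f(h^C(\lambda))=\sum_i\int\ind[c_i(\theta)-C_i\le\lambda]\,\nabla f_i(\theta)\,d\theta$.
Take $L>B+\|C\|$. Since $f$ has finite cost and $\val(f)$ sums to zero, this expression vanishes for $|\lambda|\ge L$. By Fubini's theorem,
\[
\int_\R U_f(h^C(\lambda))\,d\lambda=\sum_i\int\bigl(L-c_i(\theta)+C_i\bigr)\nabla f_i(\theta)\,d\theta=C\cdot\val(f)-\cost(f).
\]
Now apply~\eqref{eq:cut} at $T=h^C(\lambda)$. Both sides are right-continuous in $\lambda$, which gives the equality condition.
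\end{proof}

In particular, every flow of value $d$ costs at least $-\Phi(C)$.

\begin{lemma}\label{lem:least}
The function $\Phi$ attains its minimum. Among its nonnegative minimizers there is a least one, $C^*$, and $\|C^*\|\le2kB$.
\end{lemma}
\begin{proof}
The function $\Phi$ is continuous, because $M$ is Lipschitz and $\int|h_i(\lambda+a)-h_i(\lambda)|\,d\lambda\le2H|a|$.
It is unchanged when a constant is added to all prices, and it is bounded below by feasibility and Lemma~\ref{lem:weak}.
It is submodular, because $h^{C\wedge C'}=h^C\wedge h^{C'}$, and likewise for $\vee$.

Suppose the prices in a set $X$ exceed all the others by at least $2B$.
Then the coordinates of $h^C$ in $X$ finish changing no later than the others start.
Raising the prices in $X$ by $a\ge0$ only inserts an interval of length $a$ on which $h^C$ is constant.
So $\Phi(C+a\ind_X)$ is affine in $a\ge0$. Being bounded below, it is nondecreasing.
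Hence any gap between consecutive prices can be reduced to $2B$ without increasing $\Phi$, and the minimum is attained in $[0,2kB]^K$.
The nonnegative minimizers form a closed set that is closed under $\wedge$, so it has a least element.
\end{proof}

\subsection{Meeting the demands}

\begin{lemma}\label{lem:derivative}
For any $C$ and $\omega$, the one-sided derivative of $F$ at $C$ in direction $\omega$ is $\omega\cdot\val(f^\omega)$.
\end{lemma}
\begin{proof}
For $\xi\in Z(C)$, let $\Delta_{\xi,i}$ be the change in $M$ when coordinate $i$ makes its move at level $\xi$.
The flow $f^\omega$ is tight before and after this move, so $\Delta_{\xi,i}$ is the net inflow to $i$ during the time interval that the move covers.
Writing $\sigma^I$ for the slope of $h^C$ on $I$, Lemma~\ref{lem:glue}(ii) and (iii) now give
\begin{equation}\label{eq:value}
\omega\cdot\val(f^\omega)=\sum_I|I|\sum_i\omega_i\sigma^I_i\nabla x^I_i+\sum_{\xi\in Z(C)}\sum_i\omega_i\Delta_{\xi,i}.
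\end{equation}
We compare this with the limit, as $\eta\downarrow0$, of
$\eta^{-1}\int\bigl[M(h^{C+\eta\omega}(\lambda))-M(h^C(\lambda))\bigr]d\lambda$.

First take $\lambda$ at distance more than $\eta\|\omega\|$ from $Z(C)$.
On the two unbounded intervals the integrand is zero.
For $\lambda\in I$ we have $h^{C+\eta\omega}_i(\lambda)=h^C_i(\lambda)+\eta\omega_i\sigma^I_i$.
The difference quotient is then bounded, and it tends to the maximum of $\sum_i\omega_i\sigma^I_i\nabla x_i$ over all $x$ optimal for $h^C(\lambda)$.
This maximum is attained by $x^I$, which gives the first sum in~\eqref{eq:value}.

Near $\xi\in Z(C)$, substitute $\lambda=\xi+\eta u$ with $|u|\le\|\omega\|$.
Then $h_i^{C+\eta\omega}(\lambda)$ tends to $h_i^C(\xi)$ if $u>-\omega_i$, and to $h_i^C(\xi-)$ if $u<-\omega_i$.
The coordinates with $u>-\omega_i$ form an initial segment of our order. So this part of the integral tends to
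\[
\int\sum_i\Delta_{\xi,i}\bigl(\ind[u>-\omega_i]-\ind[u>0]\bigr)\,du=\sum_i\omega_i\Delta_{\xi,i}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:strong}
The minimum cost is $-\Phi(C^*)$, and it is attained by a piecewise constant flow without waiting.
Given a rational $C^*$ of polynomial encoding length, such a flow can be computed in time polynomial in the input size and $|Z(C^*)|$.
Moreover, $|Z(C^*)|$ is at most $N$ plus the total number of breakpoints of the functions $h_i$.
\end{theorem}
\begin{proof}
Take $C=C^*$. By~\eqref{eq:value} applied coordinatewise, $\val(f^\omega)$ depends only on the order of the terminals and on the vertices $x^I$. So these vectors form a finite set $\mathcal V$.
As $C^*$ minimizes $\Phi$, Lemma~\ref{lem:derivative} gives $\omega\cdot(\val(f^\omega)-d)\ge0$ for every $\omega$.
Hence the system
\[
\omega\cdot(z-d)\le-1\qquad(z\in\mathcal V)
\]
has no solution $\omega$. By Farkas' lemma, $d$ is a convex combination of vectors in $\mathcal V$.
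The same combination $f$ of the corresponding flows has value $d$ and still satisfies~\eqref{eq:tight}.
By Lemma~\ref{lem:weak} it costs $-\Phi(C^*)$ and is optimal.

For rational data, the vectors in $\mathcal V$ have encoding length polynomial in the input size and $|Z(C^*)|$.
Given any $\omega$, constructing $f^\omega$ yields a violated inequality.
With such an oracle, the ellipsoid method finds an infeasible subsystem of polynomial size in oracle-polynomial time~\cite[Chapter~6]{GLS}.
A linear program over this subsystem gives the convex combination.

Now let $f$ be any optimal flow with piecewise constant rates $\nabla f_i$.
By Lemma~\ref{lem:weak}, $M(h^{C^*}(\lambda))=U_f(h^{C^*}(\lambda))$ for all $\lambda$.
Where $h^{C^*}$ is locally affine, the right side can break only when some $h_i^{C^*}$ passes through a breakpoint of $\nabla f_i$ with positive slope.
By monotonicity, this happens at most once for each such breakpoint.
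\end{proof}

\section{Computing the prices}\label{sec:prices}

We now prove the following. Together with Theorem~\ref{thm:strong}, it gives the claims about flows in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:prices}
The vector $C^*$ is rational, has polynomial encoding length, and can be computed in time polynomial in the input size and $|Z(C^*)|$.
\end{theorem}

The algorithm runs in phases, each with a scale $\eps$ that is a power of two.
A phase starts with a nonnegative $C^0\in\eps\Z^K$ satisfying
\[
\|C^0-C^*\|\le r:=6k\eps .
\]
It searches the box $\mathcal B=\{C\in\eps\Z^K:C\ge0,\ \|C-C^0\|\le r\}$, and returns a point within $3k\eps$ of $C^*$.
That point starts the next phase, at scale $\eps/2$.
By Lemma~\ref{lem:least}, we can begin with $C^0=0$ and the least power of two $\eps\ge B$.

\subsection{Proximity}

A \emph{profile} is a nondecreasing map $g:\R\to[-H,H]^K$ that agrees with $h$ for large $|\lambda|$.
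Put $\Psi(g)=\int M(g(\lambda))\,d\lambda$.
Then $\Psi$ is submodular, and it is unchanged if all coordinates of $g$ are shifted by the same amount in $\lambda$.
For $X\subseteq K$, define
\[
\partial_X(g)=\Psi(g^{\eps\ind_X})-\Psi(g).
\]

\begin{lemma}\label{lem:increments}
If the profiles $g,g'$ satisfy $g'_i\ge g_i$ for $i\in X$ and $g'_i\le g_i$ for $i\notin X$, then $\partial_X(g')\ge\partial_X(g)$.
\end{lemma}
\begin{proof}
Write $g=(p,q)$, where $p$ consists of the coordinates in $X$.
Let $p^+(\lambda)=p(\lambda+\eps)$ and $q^-(\lambda)=q(\lambda-\eps)$, so that $p^+\ge p$ and $q^-\le q$. By shift invariance,
\[
\partial_X(g)=\Psi(p^+,q)-\Psi(p,q)=\Psi(p,q^-)-\Psi(p,q).
\]
By submodularity, the first expression is nonincreasing in $q$ and the second is nondecreasing in $p$.
\end{proof}

The next lemma shows that a small change in the scheduling costs moves the prices only a little. The bound does not depend on capacities or slopes.

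\begin{lemma}\label{lem:proximity}
Let $\tilde h$ be a profile with $h(\lambda-2\eps)\le\tilde h(\lambda)\le h(\lambda)$ for all $\lambda$, and put $\tilde\Phi(C)=\Psi(\tilde h^C)-d\cdot C$.
Then $\tilde\Phi$ is submodular, and its least minimizer $\tilde C$ over $\mathcal B$ satisfies $\|\tilde C-C^*\|\le3k\eps$.
\end{lemma}
\begin{proof}
Submodularity follows as for $\Phi$. Let $D=\tilde C-C^*$.

Suppose $\max_iD_i>3k\eps$. One of the $k$ intervals $(a,a+3\eps]$, for $a=0,3\eps,\dots,3(k-1)\eps$, contains no coordinate of $D$.
So there is a nonempty $X$ with $D_i>a+3\eps$ on $X$ and $D_i\le a$ elsewhere.
Lemma~\ref{lem:increments} applies to $g=h^{C^*+a\ind_K}$ and $g'=\tilde h^{\tilde C-\eps\ind_X}$, and gives
\[
\tilde\Phi(\tilde C)-\tilde\Phi(\tilde C-\eps\ind_X)\ge\Phi(C^*+\eps\ind_X)-\Phi(C^*)\ge0 .
\]
On $X$ we have $\tilde C_i-\eps\ge C^*_i$, so $\tilde C-\eps\ind_X\in\mathcal B$. This contradicts the choice of $\tilde C$.

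Suppose instead that $\min_iD_i<-3k\eps$. In the same way, find $a\ge0$ and a nonempty $X$ with $-D_i>a+3\eps$ on $X$ and $-D_i\le a$ elsewhere.
Lemma~\ref{lem:increments} applies to $g=\tilde h^{\tilde C+(a+2\eps)\ind_K}$ and $g'=h^{C^*-\eps\ind_X}$, and gives
\[
\Phi(C^*)-\Phi(C^*-\eps\ind_X)\ge\tilde\Phi(\tilde C+\eps\ind_X)-\tilde\Phi(\tilde C).
\]
On $X$ we have $\tilde C_i+\eps\le C^*_i$. Hence $\tilde C+\eps\ind_X\in\mathcal B$, and the right side is nonnegative.
Also $C^*-\eps\ind_X\ge0$, so this contradicts the choice of $C^*$.
\end{proof}

The box $\mathcal B$ is a product of $k$ chains, each with at most $12k+1$ elements, so it is a lattice family on $O(k^2)$ elements.
The least minimizer of a submodular function on a lattice family can be found in oracle-polynomial time~\cite[Chapter~10]{GLS}.
It remains to choose $\tilde h$ so that $\tilde\Phi$ is cheap to evaluate.

\subsection{One phase}

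Let $L$ be the least power of two that is at least $\max\{\eps,B+\|C^0\|\}$.
We maintain a partition $\mathcal I$ of $[-L,L)$ into half-open intervals of length at least $\eps$, obtained by repeated halving.
Initially, we halve intervals until none that is longer than $\eps$ has a breakpoint of $h^{C^0}$ in its interior.

\paragraph{Merging slopes.}
The partition determines a profile $g$.
Outside $[-L,L)$ let $g=h^{C^0}$. On $I=[a,b)\in\mathcal I$ let
\[
g(\lambda)=h^{C^0}(a)+(\lambda-a)\tilde\sigma,
\]
where $\tilde\sigma\in\R^K$ is chosen as follows.
If $|I|=\eps$, take $\tilde\sigma=0$.
Otherwise $h^{C^0}$ is affine on $I$, with some slope $\sigma\ge0$.
Sort the terminals by $\sigma_i$, and cut the list between consecutive slopes $\sigma'<\sigma''$ whenever
\begin{equation}\label{eq:gap}
\sigma''-\sigma'>\frac{\eps}{k|I|}\,\sigma'' .
\end{equation}
Let $\tilde\sigma_i$ be the least slope in the block containing $i$.
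Then $0\le(\sigma_i-\tilde\sigma_i)|I|\le\eps\sigma_i$.

It follows that $g$ is nondecreasing and that
\begin{equation}\label{eq:sandwich}
h^{C^0}(\lambda-\eps)\le g(\lambda)\le h^{C^0}(\lambda)\qquad\text{for all }\lambda .
\end{equation}
Indeed, the lower bound holds on $[a,a+\eps)$ because $g(\lambda)\ge h^{C^0}(a)$, and on the rest of $I$ by the slope estimate.
Define $\tilde h$ by $\tilde h^{C^0}(\lambda)=g(\eps\lfloor\lambda/\eps\rfloor)$. By~\eqref{eq:sandwich}, it meets the hypothesis of Lemma~\ref{lem:proximity}.

\paragraph{Evaluation.}
For $C\in\mathcal B$, put $D=C-C^0$ and $\varphi(\lambda)=M(g^D(\lambda))$. Then
\[
\tilde\Phi(C)=\eps\sum_{\lambda\in\eps\Z}\varphi(\lambda)-d\cdot C ,
\]
and the terms with $|\lambda|>L+r$ vanish.
The \emph{core} of $I=[a,b)$ is the interval $[a+r,\,b-r-\eps]$, which may be empty.
Only $O(k|\mathcal I|)$ of the remaining terms lie outside the cores, and we compute these one by one.

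On a core, $g^D$ is affine, so $\varphi$ is convex.
Evaluating $\varphi$ at the two ends and the midpoint therefore tells us whether it is affine there.
If it is, the terms in the core form an arithmetic progression, which we sum directly.
If it is not, we halve $I$, redefine $g$ and $\tilde h$, and restart the minimization.
An interval with a nonempty core is longer than $\eps$, so this halving is allowed.

A minimization that finishes without a restart has evaluated one fixed function $\tilde\Phi$ exactly, so Lemma~\ref{lem:proximity} applies to its result.
The key point is that restarts are rare.

\begin{lemma}\label{lem:halving}
Every interval $I$ that is halved lies within distance $26k^2|I|$ of $Z(C^*)$.
\end{lemma}
\begin{proof}
Put $R=26k^2|I|$, and suppose that $I$ is at distance more than $R$ from $Z(C^*)$.
On the $R$-neighbourhood of $I$, the curve $h^{C^*}$ is affine with some slope $\sigma$, and a single static flow $x^*$ is optimal for all of its points.
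Since $\|C^0-C^*\|\le r<R$, the curve $h^{C^0}$ is affine on $I$ with the same slope. So $I$ is not halved initially.

Fix $D$ with $\|D\|\le r$ and a level $\lambda$ in the core of $I$. Let $T=g^D(\lambda)$, and let $x$ be optimal for $T$.
By~\eqref{eq:sandwich},
\[
h^{C^*}(\lambda-2r-\eps)\le T\le h^{C^*}(\lambda+2r).
\]
Hence $|T_i-h^{C^*}_i(\lambda)|\le R'\sigma_i$ for every $i$, where $R'=13k\eps<R$.
Let $T^\pm=h^{C^*}(\lambda\pm R)$. Then both $T^+_i-T_i$ and $T_i-T^-_i$ lie in $[(R-R')\sigma_i,\,(R+R')\sigma_i]$.

Consider a cut in the sorted list, between slopes $\sigma'<\sigma''$, and let $X=\{i:\sigma_i\ge\sigma''\}$.
By~\eqref{eq:gap},
\[
(R-R')\sigma''-(R+R')\sigma'\ \ge\ R(\sigma''-\sigma')-2R'\sigma''\ >\ \Bigl(\frac{R\eps}{k|I|}-2R'\Bigr)\sigma''=0 .
\]
So Lemma~\ref{lem:static} applies to the pair $T^-,T$ and to the pair $T,T^+$.
As $x^*$ is optimal for both $T^-$ and $T^+$, we get $\nabla x^*(X)\le\nabla x(X)\le\nabla x^*(X)$.
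Also $\nabla x(K)=\nabla x^*(K)=0$.

The vector $\tilde\sigma$ is constant on blocks, so it is a linear combination of $\ind_K$ and the vectors $\ind_X$ for these cuts.
Thus $\sum_i\tilde\sigma_i\nabla x_i=\sum_i\tilde\sigma_i\nabla x^*_i$.
The left side is the slope of a supporting line of $\varphi$ at $\lambda$, and the right side does not depend on $\lambda$.
So $\varphi$ is affine on the core, and $I$ never causes a restart.
\end{proof}

For each of the $O(\log(2L/\eps))$ possible lengths, only $O(k^2)$ intervals lie this close to any one point of $Z(C^*)$.
So a phase performs $O(k^2|Z(C^*)|\log(2L/\eps))$ halvings. This bounds both the number of restarts and the size of $\mathcal I$.
The phase therefore takes time polynomial in the input size, $|Z(C^*)|$ and $|\log\eps|$.

\subsection{The exact prices}

\begin{lemma}\label{lem:rational}
The vector $C^*$ is rational, and its encoding length is bounded by a fixed polynomial in the input size.
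\end{lemma}
\begin{proof}
Rescale time so that the delays are integers.
By~\eqref{eq:cs}, the set of $T$ for which a given $x$ is optimal is either empty or defined by inequalities $T_j-T_i\le z$. Here $z$ is a residual distance, and hence an integer.
So $M$ is affine on each cell of the arrangement of hyperplanes $T_j-T_i=z$, $z\in\Z$.

Consider the equations $\lambda+C_i=b$, for each breakpoint $b$ of $h_i$, and
\[
p_j(\lambda+C_j)-p_i(\lambda+C_i)=z,
\]
for all affine pieces $p_i$ of $h_i$ and $p_j$ of $h_j$ and all integers $|z|\le2H$.
Each equation either determines $\lambda$ as an affine function of $C$, which we call a \emph{candidate}, or does not involve $\lambda$.
Divide $\R^K$ by the hyperplanes of the second kind and by those on which two candidates agree.

In an open cell of this division, the candidates have a fixed order. Between consecutive candidates, $M(h^C(\lambda))$ is a fixed affine function of $(\lambda,C)$.
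Integrating, and using continuity, $\Phi$ equals a quadratic polynomial $q$ on the closed cell.
There are only polynomially many pairs of pieces, so the candidates and these affine functions have coefficients of polynomial encoding length, with a common denominator of polynomial encoding length.
The number of candidates is at most exponential. Hence $q$, and each inequality defining the cell, has polynomial encoding length.

Intersect a closed cell containing $C^*$ with the nonnegative orthant, and let $A$ be the affine hull of the smallest face containing $C^*$.
Then $C^*$ is a critical point of $q|_A$. The critical points form an affine subspace on which $q$ is constant.
If this subspace had positive dimension, then $C^*+u$ and $C^*-u$ would both be nonnegative minimizers of $\Phi$ for some small $u\ne0$. That is impossible, as $C^*$ is the least one.
So $C^*$ is the unique solution of a linear system whose equations have polynomial encoding length, and Cramer's rule gives the bound.
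\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prices}]
Let $\Lambda$ be the bound on the denominators of $C^*$ given by Lemma~\ref{lem:rational}.
After polynomially many phases, we know every coordinate of $C^*$ with error less than $1/(2\Lambda^2)$.
Continued fractions then recover it exactly~\cite[Chapter~5]{GLS}.
\end{proof}

\section{Optimal tolls}\label{sec:tolls}

A user entering arc $e$ at time $\theta$ will be charged $\delta_e(\theta)\ge0$, regardless of origin or destination.
Let $C$ minimize $\Phi$. Let $y(\lambda)\in\R^V$ be nondecreasing in $\lambda$ and optimal for $h^C(\lambda)$; for instance, take $y(h^C(\lambda))$.
Define the toll as a Lebesgue measure:
\begin{equation}\label{eq:toll}
\delta_{vw}(\theta)=\bigl|\{\lambda:y_v(\lambda)\le\theta<y_w(\lambda)-\tau_{vw}\}\bigr| .
\end{equation}
In words, it measures the set of levels whose cut the user crosses on this arc.
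By~\eqref{eq:cs}, an arc that no static flow saturates is never tolled. In particular, connectors at a node that is only an origin or only a destination are free.

As in~\cite{FO}, we prove that no user could do better even in an otherwise empty network.

\begin{theorem}\label{thm:tolls}
Under these tolls, every trip from a source $s$ to a sink $t$ costs at least $C_t-C_s$, whatever its route, departure time and waiting.
In every optimal flow, almost every user travelling from $s$ to $t$ pays exactly $C_t-C_s$.
\end{theorem}
\begin{proof}
Suppose a user leaves $s$ at time $\theta_s$ and reaches $t$ at time $\theta_t$, at finite cost.
Take any $\lambda$ with $c_t(\theta_t)-C_t<\lambda<c_s(\theta_s)-C_s$.
Then $y_s(\lambda)\le\theta_s$ and, since $c_t$ is right-continuous, $y_t(\lambda)>\theta_t$.
Let $vw$ be the first arc that the user exits strictly before time $y_w(\lambda)$.
The user entered it no earlier than $y_v(\lambda)$, so $\lambda$ is counted in the toll for this arc.
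The tolls on the trip therefore total at least $(c_s(\theta_s)-C_s)-(c_t(\theta_t)-C_t)$.
Adding the cost $c_t(\theta_t)-c_s(\theta_s)$ proves the first claim.

By Fubini's theorem and~\eqref{eq:M}, $\sum_e\nu_e\int\delta_e=F(C)$.
So the users of an optimal flow pay at most $-\Phi(C)+F(C)=d\cdot C$ in total.
This equals the sum of their lower bounds $C_t-C_s$, which proves the second claim.
\end{proof}

Thus every optimal flow is an equilibrium. As in~\cite{FO}, there may also be other equilibria.

To compute the tolls, take $C=C^*$. On each interval $(\lambda,\lambda')$ between consecutive elements of $Z(C^*)$, interpolate $y$ linearly from $y(h^C(\lambda))$ to $y(h^C(\lambda'-))$.
The interpolated vectors are optimal, because $M\circ h^C$ is affine there and the objective in~\eqref{eq:M} is convex in $y$.
Fix $L>B+\|C\|$, and let $p_v(\theta)=\sup\{\lambda\in[-L,L]:y_v(\lambda)\le\theta\}$, with value $-L$ if the set is empty. Then
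\[
\delta_{vw}(\theta)=\bigl(p_v(\theta)-p_w(\theta+\tau_{vw})\bigr)^+,
\]
which is piecewise linear with $O(|Z(C^*)|+1)$ pieces. This completes the proof of Theorem~\ref{thm:main}.

\section{General scheduling costs}\label{sec:general}

Now let the $c_i$ be arbitrary nondecreasing right-continuous functions whose finite values lie in $[-B,B]$.
The proofs of Lemma~\ref{lem:weak} and Theorem~\ref{thm:tolls} do not use piecewise linearity, although the latter needs the minimum cost to equal $-\min\Phi$.

\begin{theorem}
The minimum cost equals $-\min\Phi$ and is attained by a flow without waiting. The tolls~\eqref{eq:toll} satisfy Theorem~\ref{thm:tolls}.
Suppose further that the remaining data are rational, and that an oracle returns $h_i(\lambda)$ as a rational of polynomial encoding length.
Then, for rational $\eta\in(0,1]$, a flow of value $d$ with cost within $\eta\sum_i|d_i|$ of the optimum can be computed in time polynomial in the input size and $B/\eta$.
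\end{theorem}
\begin{proof}
Round the finite values of each $c_i$ up to multiples of $\eta$.
This changes the cost of any flow of value $d$ by at most $\frac12\eta\sum_i|d_i|$, and it replaces $h_i(\lambda)$ by the step function $h_i(\eta\lfloor\lambda/\eta\rfloor)$.
The rounded instance has $|Z(C)|=O(kB/\eta)$ for every $C$. So Theorems~\ref{thm:strong} and~\ref{thm:prices} solve it within the stated time.

The existence statement in Theorem~\ref{thm:strong} does not need rational data.
It gives flows $f_\eta$ without waiting, and prices $C_\eta\in[0,2k(B+1)]^K$, that are optimal for the rounded instances.
Along some sequence $\eta\to0$, the prices converge to a vector $C$, and the flows converge weak-$*$ in $L^\infty([-H,H])^E$ to some $f$.
The limit is a flow of value $d$ without waiting, and the costs converge to $\cost(f)$.
By dominated convergence, the dual values converge to $-\Phi(C)$.
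Hence $\cost(f)=-\Phi(C)$, and Lemma~\ref{lem:weak} shows that both $f$ and $C$ are optimal.
\end{proof}

\section{Different values of time}\label{sec:hard}

In this section each of two classes has its own flow over time and its own cost, and the sum of the two flows must respect the capacities.
The reduction uses the chain of parallel arcs familiar from the hardness of minimum cost and multicommodity flows over time~\cite{KW,HHS}. The additional task is to separate the classes when they share an origin and a destination and may leave whenever they like.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{Partition}. Let $a_1,\dots,a_n$ be positive multiples of $4$ with sum $2W$. The question is whether some of them sum to $W$.

The nodes are $s,v_0,\dots,v_n=t$.
From $s$ to $v_0$ there is a \emph{near} arc (delay $0$, capacity $2$) and a \emph{far} arc (delay $2W$, capacity $1$).
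From $v_{i-1}$ to $v_i$ there is a \emph{short} arc (delay $0$, capacity $1$) and a \emph{long} arc (delay $a_i$, capacity $2$).
Let $\rho(\theta)=(-\theta)^+/2$ for $\theta<1$, and $\rho(\theta)=\infty$ otherwise.
Class~1 has mass $1$, value of time $3/4$ and scheduling cost $\rho$, but must arrive before time $1-W$.
Class~2 has mass $12W+2$, value of time $1$ and scheduling cost $\rho$.
Any horizon with $H\ge9W$ will do.

Call journey time plus $\rho$ the \emph{base cost} of a user.
Let $f^*$ send flow at rate $1$ along each of three routes:
\begin{itemize}
\item the near arc and all short arcs, arriving during $[-8W,1)$;
\item the near arc and all long arcs, arriving during $[-4W,1)$;
\item the far arc and all long arcs, arriving during $[0,1)$.
\end{itemize}
It carries the total mass $12W+3$. Let $\kappa$ be its total base cost.

Put $b_i=a_{i+1}+\dots+a_n$ and $\pi_i(\theta)=\bigl(4W-b_i-\rho(\theta+b_i)\bigr)^+$, so that $\pi_0\le\dots\le\pi_n$.
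For the analysis, charge a toll of $\pi_0(\theta)$ on the near arc and of $\pi_i(\theta)-\pi_{i-1}(\theta)$ on the $i$th short arc.
Every user of $f^*$ pays exactly $4W$ in base cost and tolls, and $f^*$ saturates every arc whenever its toll is positive.

Now follow $\pi$ along an arbitrary trip.
On the near arc and on short arcs it rises by the toll. On a long arc it rises by at most the delay, and during waiting it rises at rate at most $1/2$.
If the user reaches $v_0$ at time $\theta_0$ by the far arc, the delay $2W$ exceeds $\pi_0(\theta_0)$ by
\[
\psi=\min\{2W,\rho(\theta_0+2W)\}.
\]
For users of the near arc put $\psi=0$.
Since $\pi_n+\rho\ge4W$, a user who waits for total time $w$ pays at least $4W+w/2+\psi$ in base cost and tolls.
No flow pays more in tolls than $f^*$.
So the total base cost of any solution is at least $\kappa$ plus the sum of $w/2+\psi$ over its users.

The true cost is the base cost minus a quarter of the journey time of class~1.
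It is therefore at least $\kappa$ plus the sum of $\psi-\tau(P)/4$ over the users of class~1, where $P$ is the user's route.
Let $\ell$ be the total delay of the long arcs in $P$. We claim that $\psi-\tau(P)/4\ge-3W/4$, with equality only if $\ell=W$.
If $P$ uses the near arc, or if $\ell<W$, then $\tau(P)<3W$.
If $P$ uses the far arc and $\ell>W$, then $\ell\ge W+2$, and the deadline forces $\theta_0+2W<1+W-\ell$.
Hence $\psi>(\ell-W)/4$, while $\tau(P)=2W+\ell$. The case $\ell=W$ is immediate, and the claim follows.

So every solution costs at least $\kappa-3W/4$, and equality requires a partition.
Conversely, suppose a partition exists.
Let class~1 be the users of the far arc in $f^*$, who reach $v_0$ during $[-2W,1-2W)$. Send them on along the path whose long arcs form one side of the partition.
They reach $v_{i-1}$ at times in $[-2W,1-b_{i-1})$, when $f^*$ has rate at least $1$ on both outgoing arcs, and they arrive before time $1-W$.
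The remainder of $f^*$ is thus a valid flow for class~2.
This solution costs exactly $\kappa-3W/4$, so it is optimal, and it has polynomial size.

An algorithm as in the theorem would therefore return a solution of this cost within a known polynomial time on every yes-instance.
Running it for that long and checking its output would decide \textsc{Partition}.

For the second statement, attach a separate source to $s$ and a separate sink to $t$ for each class, and give both classes value of time $1$.
Charge class~1 an extra $(H+\theta)/4$ on departure and an extra $(H-\theta)/4$ on arrival.
The growth bound still holds, and each user of class~1 pays the same as before plus the constant $H/2$. So the same argument applies.
\end{proof}

\end{document}
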